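\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,float}
\floatstyle{ruled}
\restylefloat{table}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wk}{\Rightarrow}
\newcommand{\abs}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\rel}{\mathrel{\mathcal R}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\tq}{\mathsf{q}}
\newcommand{\trr}{\mathsf{r}}
\newcommand{\tz}{\mathsf{z}}
\newcommand{\rn}[1]{\textup{\textsf{(#1)}}}

\title{Weak Bisimilarity between Basic Parallel Processes and Finite-State Systems is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

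\begin{document}
\maketitle

\begin{abstract}
We prove that deciding whether a \emph{Basic Parallel Process} is \emph{weakly bisimilar} to a given finite-state system is PSPACE-complete. The problem was known to be in PSPACE, and to be polynomial for normed processes, but its best lower bound was P-hardness. The result holds with three visible actions, and also for $\eta$- and delay bisimilarity. Over unrestricted alphabets, our reduction gives PSPACE-hardness of every relation between weak bisimilarity and the weak simulation preorder.
\end{abstract}

\section{Introduction}

In \emph{equivalence checking}, an implementation is correct if it behaves like its specification. Typically the specification is a small finite automaton, while the implementation creates parallel threads and performs internal steps. \emph{Basic Parallel Processes} (BPP), also known as communication-free Petri nets, are the basic model of thread creation~\cite{Chr93}. \emph{Weak bisimilarity} is the classical equivalence that abstracts from internal steps~\cite{Mil89}.

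Mayr proved in 1996 that weak bisimilarity between a BPP and a finite-state system is decidable~\cite{May96}, and polynomial space suffices~\cite{JKM01}. Two special cases are solvable in polynomial time. Ku\v{c}era and Mayr gave an algorithm for \emph{normed} BPP, in which every thread can terminate~\cite{KM02}. Kot and Sawa gave one for arbitrary BPP and \emph{strong} bisimilarity~\cite{KS05}. For the general problem, to our knowledge, the only lower bound has been the P-hardness inherited from finite systems~\cite{BGS92}; see the surveys~\cite{KJ06,Roadmap}. In this paper we close this gap.

The difficulty is that a reduction must write down the specification. The BPP has to store one of exponentially many truth assignments and compute with it. Yet its reachable states must fall into polynomially many equivalence classes. So the threads, which cannot communicate, must read data without revealing them to the observer.

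An example shows how this can be done. Consider the rules
\[
Q_v\tr{c_v}Q_v \qquad Q_v\tr{\tau}R \qquad R\tr{b}Z \qquad Z\tr{b}Z
\qquad (v\in\{0,1\})
\]
and let a thread $Q_w$ store the bit $w$. A controller guesses a bit $v$ and spawns the two threads $Q_{1-v}R$. A right guess yields $Q_0Q_1R$, which can perform $b\,c_0\,c_1$. A wrong guess yields $Q_wQ_wR$, which cannot. The observer can thus insist on a right guess, and the state reached in that case does not depend on $w$.

A wrong guess does reveal $w$. We therefore let the controller also spawn a single $Q_0$ or $Q_1$ as a \emph{decoy}. Whatever $w$ is, one decoy yields $Q_0Q_1$. This process cannot perform $b\,c_0\,c_1$, since it must give up one $Q$ to perform $b$. However, it can silently become either $Q_0R$ or $Q_1R$, and $Q_wR$ is weakly bisimilar to both $Q_wQ_wR$ and $Q_wQ_w$. Hence every outcome that reveals a value of the bit is available for \emph{both} values of the bit.

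We chain such reads so as to evaluate a formula on a hidden assignment. Given a quantified Boolean formula $\Phi$, we construct a BPP and a finite system with two inequivalent states $f_0$ and $f_1$. The BPP is equivalent to $f_1$ if $\Phi$ is true, and to $f_0$ otherwise. Our main result follows: weak bisimilarity between BPP and finite-state systems is \emph{PSPACE-complete} (Cor.~\ref{cor:main}). In particular, neither of the two polynomial algorithms above extends to the general problem unless $\mathrm{P}=\mathrm{PSPACE}$.

\paragraph*{Outline}
Sec.~\ref{sec:calculus} recalls BPP, the equivalences and the upper bound. Sec.~\ref{sec:encoding} encodes a formula as a BPP. Sec.~\ref{sec:spec} defines the finite specification and relates its transitions to those of the BPP. Sec.~\ref{sec:main} proves the main result. Sec.~\ref{sec:conc} covers related work and open questions. Auxiliary proofs are in the Appendix.

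\section{The calculus}
\label{sec:calculus}

We consider labelled transition systems whose actions, ranged over by $e$, are either \emph{visible} or the silent action $\tau$. We write $\wk$ for the reflexive and transitive closure of $\tr{\tau}$. A \emph{finite-state system} is given by the list of its states and transitions.

A \emph{BPP} consists of a finite set of variables and a finite set of rules $X\tr{e}\beta$, where $X$ is a variable and $\beta$ a finite multiset of variables. A \emph{process} is a finite multiset of variables, written as a commutative product. We call its elements \emph{threads}. Each rule $X\tr{e}\beta$ induces the transitions $X\gamma\tr{e}\beta\gamma$, for all processes $\gamma$. A BPP is \emph{normed} if each variable can reach the empty process.

\subsection{Behavioural equivalences}

The following notions are standard~\cite{Mil89,GW96}. States of different systems are compared in the disjoint union of those systems.

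\begin{definition}
\label{def:bis}
A relation $\rel$ is a \emph{weak simulation} if $p\rel q$ and $p\tr{e}p'$ imply that
\begin{itemize}
\item either $e=\tau$ and $p'\rel q$,
\item or there is a path $q\wk q_1\tr{e}q_2\wk q'$ with $p'\rel q'$.
\end{itemize}
A symmetric weak simulation is a \emph{weak bisimulation}. It is an \emph{$\eta$-bisimulation} if the path can always be chosen with $p\rel q_1$. It is a \emph{delay bisimulation} if the path can always be chosen with $q_2=q'$. The largest relations of these four kinds are written $\sqsubseteq$, $\approx$, $\approx_\eta$ and $\approx_{\mathrm d}$, respectively.
\end{definition}

The relation $\sqsubseteq$ is a preorder containing $\approx$, and $\approx$ is an equivalence containing both $\approx_\eta$ and $\approx_{\mathrm d}$. Imposing both extra conditions on the same path gives \emph{branching} bisimilarity.

To separate states we use \emph{positive formulae}
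$\Psi::=\mathsf{tt}\mid\Psi\wedge\Psi\mid\dia{e}\Psi$, with $e$ visible. Here $p\models\dia{e}\Psi$ means that $p\wk\tr{e}\wk p'$ for some $p'\models\Psi$. By structural induction, $p\sqsubseteq q$ and $p\models\Psi$ imply $q\models\Psi$.

\subsection{The upper bound}

\begin{proposition}
\label{prop:upper}
Given a process $\alpha$ of a BPP and a state $f$ of a finite-state system, each of $\alpha\approx f$, $\alpha\approx_\eta f$ and $\alpha\approx_{\mathrm d}f$ can be decided in polynomial space.
\end{proposition}

For $\approx$ this is known~\cite{May96,JKM01}. The Appendix spells out the method of those papers in a form that covers all three equivalences.

\section{Encoding quantified Boolean formulae}
\label{sec:encoding}

We reduce from the PSPACE-complete problem~\cite{SM73} of evaluating a closed formula
\[
\Phi\;=\;\exists x_{-n}\,\forall x_{-n+1}\cdots\exists x_{-2}\,\forall x_{-1}\;\varphi ,
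\]
where $n\geq2$ is even and $\varphi$ is a non-empty conjunction of non-empty clauses. We write $[\Phi]\in\{0,1\}$ for its truth value. Let $\ell_1,\dots,\ell_m$ be the literal occurrences of $\varphi$, listed clause by clause. Their indices $s\in\{1,\dots,m\}$ are called \emph{slots}, and $x_{\iota(s)}$ is the variable of $\ell_s$. The letters $v,w$ range over $\{0,1\}$.

\subsection{Stages and values}

The evaluation goes through \emph{stages} $t\in\{-n,\dots,m\}$. On leaving a stage $t<0$ we assign $x_t$. Such a stage is \emph{existential} if $t$ is even and \emph{universal} if $t$ is odd. On leaving a stage $0\leq t<m$ we read slot $t+1$. The \emph{pending} slots at stage $t$, which are assigned but not yet read, form the set
\[
P_t=\{s : s>t \text{ and } \iota(s)<t\}.
\]
Thus $P_{-n}=\emptyset$, and $P_t=\{t+1,\dots,m\}$ for $t\geq0$.

The matrix $\varphi$ is evaluated by an automaton with states $G=\{0,1,\mathsf{open},\mathsf{sat}\}$ and a transition function $\delta_s:G\times\{0,1\}\to G$ for each slot $s$. The states $0$ and $1$ are sinks: $\delta_s(0,v)=0$ and $\delta_s(1,v)=1$. For $g\in\{\mathsf{open},\mathsf{sat}\}$, there is a \emph{hit} if $g=\mathsf{sat}$ or if $x_{\iota(s)}=v$ makes $\ell_s$ true. Then $\delta_s(g,v)$ is given by
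\[
\begin{array}{l|cc}
 & \text{hit} & \text{no hit}\\ \hline
\ell_s\text{ is not last in its clause} & \mathsf{sat} & \mathsf{open}\\
\ell_s\text{ is last in its clause and } s<m & \mathsf{open} & 0\\
s=m & 1 & 0
\end{array}
\]

For universal $t$ put $G_t=G\times G$ and $Y_t=\{0,1\}^2$. For all other stages put $G_t=G$ and $Y_t=\{0,1\}$. In both cases $Y_t\subseteq G_t$.

\begin{definition}[Values]
\label{def:val}
For $g\in G_t$ and $\theta:P_t\to\{0,1\}$ we define $\val_t(g,\theta)\in Y_t$ by downward induction on $t$. For $t<0$, let $\theta^v$ be the extension of $\theta$ to $P_{t+1}$ that gives value $v$ to all slots $s$ with $\iota(s)=t$.
\begin{itemize}
\item $\val_m(g,\theta)=1$ if and only if $g=1$.
\item If $0\leq t<m$ then
$\val_t(g,\theta)=\val_{t+1}\big(\delta_{t+1}(g,\theta(t+1)),\,\theta|_{P_{t+1}}\big)$.
\item If $t$ is universal then
$\val_t((g_0,g_1),\theta)=\big(\val_{t+1}(g_0,\theta^0),\,\val_{t+1}(g_1,\theta^1)\big)$.
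\item If $t$ is existential then $\val_t(g,\theta)=1$ if and only if $\val_{t+1}((g,g),\theta^v)=(1,1)$ for some $v$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:val}
\begin{enumerate}
\item $\val_t(y,\theta)=y$ for all $t$, all $y\in Y_t$ and all $\theta$.
\item $\val_{-n}(\mathsf{open},\emptyset)=[\Phi]$.
\end{enumerate}
\end{lemma}

\subsection{The process}

The BPP $\Delta_\Phi$ has a \emph{controller} variable $C_{t,g}$ for each stage $t$ and each $g\in G_t$. It has four \emph{data} variables $Q_{s,0},Q_{s,1},R_s,Z_s$ for each slot $s$. Its visible actions are
\begin{itemize}
\item $b_s,c_{s,0},c_{s,1}$ for each slot $s$;
\item the elements of $E_t$ for each stage $t<m$, where $E_t=\{a_{t,0},a_{t,1}\}$ if $t$ is universal and $E_t=\{a_t\}$ otherwise;
\item $\ok$.
\end{itemize}
We use the abbreviations
\[
A_{<t}=\{b_s,c_{s,0},c_{s,1}: s<t\},\qquad
N_t=A_{<t}\cup\{c_{s,0},c_{s,1}:s>t\},\qquad
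D_{t,v}=\prod_{\iota(s)=t}Q_{s,v},
\]
where $s$ ranges over slots. Note that $N_t$ contains none of $b_t,c_{t,0},c_{t,1}$. The rules are in Tab.~\ref{tab:bpp}. The initial process is $\alpha_\Phi=C_{-n,\mathsf{open}}$.

\begin{table}[t]
\[
\begin{array}{lll}
\rn{Show} & Q_{s,v}\tr{c_{s,v}}Q_{s,v}\\
\rn{Decay} & Q_{s,v}\tr{\tau}R_s\\
\rn{Fire} & R_s\tr{b_s}Z_s,\quad Z_s\tr{b_s}Z_s\\
\rn{Mask} & R_s\tr{e}R_s,\quad Z_s\tr{e}Z_s & e\in A_{<s}\\[8pt]
\rn{Loop} & C_{t,g}\tr{e}C_{t,g} & e\in N_t\\
\rn{Ex} & C_{t,g}\tr{a_t}C_{t+1,(g,g)}\,D_{t,v} & t\text{ existential}\\
\rn{ExDecoy} & C_{t,g}\tr{a_t}C_{t+1,h}\,D_{t,v} & t\text{ existential},\ h\in Y_{t+1}\setminus\{(1,1)\}\\
\rn{All} & C_{t,(g_0,g_1)}\tr{a_{t,v}}C_{t+1,g_v}\,D_{t,v} & t\text{ universal}\\
\rn{Read} & C_{t,g}\tr{a_t}C_{t+1,\delta_{t+1}(g,v)}\,Q_{t+1,1-v}\,R_{t+1} & 0\leq t<m\\
\rn{Decoy} & C_{t,g}\tr{a_t}C_{t+1,y}\,Q_{t+1,v} & 0\leq t<m,\ y\in\{0,1\}\\
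\rn{Acc} & C_{m,1}\tr{\ok}C_{m,1}
\end{array}
\]
\caption{Rules of the BPP $\Delta_\Phi$}
\label{tab:bpp}
\end{table}

\begin{definition}[Configurations]
\label{def:conf}
A \emph{configuration} at stage $t$ is a process $\alpha=C_{t,g}\,\alpha_1\cdots\alpha_m$, where $\alpha_s$ is a multiset of data variables of slot $s$, such that
\begin{itemize}
\item for $s>t$, the multiset $\alpha_s$ has one thread if $s\in P_t$ and is empty otherwise;
\item if $t\geq1$ then $\alpha_t$ has at least two threads.
\end{itemize}
It is \emph{intact} if there is $\theta:P_t\to\{0,1\}$ with $\alpha_s=Q_{s,\theta(s)}$ for all $s\in P_t$. Its \emph{value} is then $\val_t(g,\theta)$. Otherwise it is \emph{broken}, and its \emph{front} is the thread $\alpha_s$ for the largest $s\in P_t$ with $\alpha_s\in\{R_s,Z_s\}$.
\end{definition}

The process $\alpha_\Phi$ is an intact configuration. Configurations are closed under transitions. Indeed, data rules preserve the number of threads in each slot. Leaving a stage $t<0$ puts one thread in each slot of $P_{t+1}\setminus P_t$. Leaving a stage $t\geq0$ adds at least one thread to the single thread of slot $t+1$.

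\subsection{Design choices}

Rules \rn{Read} and \rn{Decoy} implement the example of the Introduction. A wrong guess may send the controller to a state whose value depends on the hidden assignment. Decoys can imitate this too, because they lead to the sinks $0$ and $1$, which realise both values on every assignment.

Rule \rn{Loop} hides the bits in the pending slots. It also hides everything left over in the slots before $t$, so past reads need not be remembered.

Finally, pending threads may decay before they are read, and there are exponentially many sets of decayed slots. Rule \rn{Mask} makes a decayed thread hide all earlier slots, so that only the front matters. The masks must last forever, which is why $\Delta_\Phi$ is not normed.

\section{The finite specification}
\label{sec:spec}

We first describe the slot that has just been read. Let $t\geq1$, and let $\beta$ be a multiset of at least two data threads of slot $t$. Its \emph{type} is $\operatorname{tp}(\beta)=(\mu,V)$, where $V=\{v:Q_{t,v}\text{ occurs in }\beta\}$ and
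\[
\mu=\begin{cases}
\tz & \text{if $Z_t$ occurs in $\beta$,}\\
\tq & \text{if $\beta=Q_{t,0}\,Q_{t,1}$,}\\
\trr & \text{otherwise.}
\end{cases}
\]
Let $K_t$ be the transition system whose nine states are $(\tq,\{0,1\})$ and all $(\trr,V)$ and $(\tz,V)$ with $V\subseteq\{0,1\}$. Its transitions are
\[
\begin{array}{ll}
(\mu,V)\tr{c_{t,v}}(\mu,V) & \text{for } v\in V,\\
(\mu,V)\tr{\tau}(\mu',V\setminus\{v\}) & \text{for } v\in V, \text{ where $\mu'=\tz$ if $\mu=\tz$, and $\mu'=\trr$ otherwise},\\
(\mu,V)\tr{b_t}(\tz,V) & \text{for } \mu\neq\tq.
\end{array}
\]
For $t\leq0$, the system $K_t$ has one state $\bullet$ and no transitions.

\begin{lemma}[Types]
\label{lem:types}
Let $\beta$ be a multiset of at least two data threads of slot $t$.
\begin{enumerate}
\item If $\beta\tr{e}\beta'$, then either $\operatorname{tp}(\beta)\tr{e}\operatorname{tp}(\beta')$ in $K_t$, or $e\in A_{<t}\cup\{\tau\}$ and $\operatorname{tp}(\beta')=\operatorname{tp}(\beta)$.
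\item If $\operatorname{tp}(\beta)\tr{e}\kappa$ in $K_t$, then $\beta\wk\hat\beta\tr{e}\beta'$ with $\operatorname{tp}(\hat\beta)=\operatorname{tp}(\beta)$ and $\operatorname{tp}(\beta')=\kappa$.
\end{enumerate}
\end{lemma}

The specification $F_\Phi$ has the following states at each stage $t$:
\begin{itemize}
\item \emph{intact} states $\I(t,\kappa,y)$, with a type $\kappa\in K_t$ and a value $y\in Y_t$;
\item \emph{broken} states $\B(t,T_s)$, with $s\in P_t$ and $T_s\in\{R_s,Z_s\}$.
\end{itemize}
Its transitions are in Tab.~\ref{tab:spec}. It has $O((n+m)m)$ states, and both $\Delta_\Phi$ and $F_\Phi$ are computable from $\Phi$ in polynomial time. We put $f_y=\I(-n,\bullet,y)$ for $y\in\{0,1\}$.

\begin{table}[t]
\[
\begin{array}{lll}
\rn{loop} & \I(t,\kappa,y)\tr{e}\I(t,\kappa,y) & e\in N_t\\
\rn{local} & \I(t,\kappa,y)\tr{e}\I(t,\kappa',y) & \kappa\tr{e}\kappa'\text{ in }K_t\\
\rn{break} & \I(t,\kappa,y)\tr{\tau}\B(t,R_s) & s\in P_t\\
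\rn{ex} & \I(t,\bullet,y)\tr{a_t}\I(t+1,\bullet,h) & t\text{ existential; } h\neq(1,1)\text{ or }y=1\\
\rn{all} & \I(t,\bullet,(y_0,y_1))\tr{a_{t,v}}\I(t+1,\bullet,y_v) & t\text{ universal}\\
\rn{read} & \I(t,\kappa,y)\tr{a_t}\I(t+1,(\trr,\{0,1\}),y) & 0\leq t<m\\
\rn{decoy} & \I(t,\kappa,y)\tr{a_t}\I(t+1,(\tq,\{0,1\}),y') & 0\leq t<m,\ y'\in\{0,1\}\\
\rn{acc} & \I(m,\kappa,1)\tr{\ok}\I(m,\kappa,1)\\[8pt]
\rn{mask} & \B(t,T_s)\tr{e}\B(t,T_s) & e\in N_t\cup A_{<s}\\
\rn{fire} & \B(t,T_s)\tr{b_s}\B(t,Z_s)\\
\rn{shift} & \B(t,T_s)\tr{\tau}\B(t,R_{s'}) & s'\in P_t,\ s'>s\\
\rn{pass} & \B(t,T_s)\tr{e}\B(t+1,T_s) & e\in E_t,\ t+1<s\\
\rn{meet} & \B(t,R_{t+1})\tr{a_t}\I(t+1,(\trr,\{v\}),y) & 0\leq t<m,\ v,y\in\{0,1\}\\
 & \B(t,Z_{t+1})\tr{a_t}\I(t+1,(\tz,\{v\}),y) & 0\leq t<m,\ v,y\in\{0,1\}
\end{array}
\]
\caption{Transitions of the specification $F_\Phi$}
\label{tab:spec}
\end{table}

\begin{definition}[Abstraction]
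Let $\alpha$ be a configuration at stage $t$. If $\alpha$ is broken with front $T_s$, put $\abs{\alpha}=\B(t,T_s)$. If $\alpha$ is intact with value $y$, put $\abs{\alpha}=\I(t,\kappa,y)$, where $\kappa=\operatorname{tp}(\alpha_t)$ for $t\geq1$ and $\kappa=\bullet$ for $t\leq0$.
\end{definition}

The reduction never computes this map. It is used only in the proofs.

\begin{proposition}[Transfer]
\label{prop:transfer}
Let $\alpha$ be a configuration.
\begin{enumerate}
\item If $\alpha\tr{e}\alpha'$ then one of the following holds:
\begin{enumerate}
\item $e=\tau$ and $\abs{\alpha'}=\abs{\alpha}$;
\item $\abs{\alpha}\tr{e}\abs{\alpha'}$;
\item $e$ is visible, and both $\abs{\alpha}\tr{e}\tr{\tau}\abs{\alpha'}$ and $\abs{\alpha}\tr{\tau}\tr{e}\abs{\alpha'}$.
\end{enumerate}
\item If $\abs{\alpha}\tr{e}f$ then $\alpha\wk\hat\alpha\tr{e}\alpha'$ with $\abs{\hat\alpha}=\abs{\alpha}$ and $\abs{\alpha'}=f$.
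\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_{t,g}$ be the controller of $\alpha$. We go through all moves of $\alpha$, which proves (1). Along the way we realise every transition of $\abs{\alpha}$, which proves (2). We take $\hat\alpha=\alpha$ except for \rn{local}.

\emph{Suppose $\alpha$ is intact}, with pending bits $\theta$ and $\abs{\alpha}=\I(t,\kappa,y)$.
\begin{itemize}
\item Rules \rn{Loop} and \rn{Acc} give exactly the transitions \rn{loop} and \rn{acc}. For the latter, recall that at stage $m$ we have $y=1$ if and only if $g=1$.

\item A move in a slot $s<t$ leaves the abstraction unchanged. Its label is $\tau$ or belongs to $A_{<t}\subseteq N_t$. So (a) or \rn{loop} applies.

\item If $t\geq1$, a move in slot $t$ is covered by \rn{local}, \rn{loop} or (a), by Lem.~\ref{lem:types}(1). Every \rn{local} transition is realised, by Lem.~\ref{lem:types}(2).

\item A slot $s\in P_t$ holds $Q_{s,\theta(s)}$. Its \rn{Show} move is covered by \rn{loop}. Its \rn{Decay} move gives exactly the \rn{break} transition to $\B(t,R_s)$. The other slots $s>t$ are empty.

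\item Let $t$ be existential. By Lem.~\ref{lem:val}(1), rule \rn{ExDecoy} leads to exactly the states $\I(t+1,\bullet,h)$ with $h\neq(1,1)$. Rule \rn{Ex} leads to $\I(t+1,\bullet,h)$ with $h=\val_{t+1}((g,g),\theta^v)$. This $h$ equals $(1,1)$ for some $v$ if and only if $y=1$. Together, these moves give exactly the transitions \rn{ex}.

\item Let $t$ be universal. By Def.~\ref{def:val}, rule \rn{All} gives exactly the transitions \rn{all}.

\item Let $0\leq t<m$ and $w=\theta(t+1)$. Rules \rn{Read} and \rn{Decoy} lead to intact configurations at stage $t+1$, as follows. We omit the slot index $t+1$ on threads.
\[
\begin{array}{llll}
\text{move} & \text{slot } t+1 & \text{type} & \text{value}\\ \hline
\rn{Read},\ v=w & Q_0Q_1R & (\trr,\{0,1\}) & y\\
\rn{Decoy}\text{ to sink }y',\ v\neq w & Q_0Q_1 & (\tq,\{0,1\}) & y'\\
\rn{Read},\ v\neq w & Q_wQ_wR & (\trr,\{w\}) & \text{some }y'\\
\rn{Decoy}\text{ to sink }y',\ v=w & Q_wQ_w & (\trr,\{w\}) & y'
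\end{array}
\]
The values come from Def.~\ref{def:val} and Lem.~\ref{lem:val}(1). The first two rows give exactly \rn{read} and \rn{decoy}. For the last two rows let $f=\I(t+1,(\trr,\{w\}),y')$. Then (c) holds, because
\[
\abs{\alpha}\tr{a_t}\I(t+1,(\tq,\{0,1\}),y')\tr{\tau}f
\qquad\text{and}\qquad
\abs{\alpha}\tr{\tau}\B(t,R_{t+1})\tr{a_t}f .
\]
\end{itemize}

\emph{Suppose $\alpha$ is broken}, with $\abs{\alpha}=\B(t,T_s)$. Then $t<s\leq m$.
\begin{itemize}
\item Rule \rn{Loop} of the controller and rule \rn{Mask} of the front together give exactly the transitions \rn{mask}. Rule \rn{Fire} of the front gives exactly \rn{fire}.

\item A move in a slot $s'<s$ leaves the front unchanged. Its label is $\tau$ or belongs to $A_{<s}$. So (a) or \rn{mask} applies.

\item A non-empty slot $s'>s$ is pending and holds some $Q_{s',v}$. Its \rn{Show} move has a label in $N_t$ and is covered by \rn{mask}. Its \rn{Decay} move gives exactly the \rn{shift} transition to $\B(t,R_{s'})$.

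\item Let $t+1<s$. A controller move to stage $t+1$ has a label in $E_t$, and each label in $E_t$ is available. The move adds only $Q$-threads to slots beyond $t+1$, so the front stays $T_s$. These moves give exactly the transitions \rn{pass}.

\item Let $t+1=s$, so that $t\geq0$. A controller move to stage $s$ leads to an intact configuration, by the maximality of $s$. Slot $s$ then holds $T_s\,Q_{s,1-v}\,R_s$ after \rn{Read}, or $T_s\,Q_{s,v}$ after \rn{Decoy}. Either way the move is covered by \rn{meet}. By Lem.~\ref{lem:val}(1), rule \rn{Decoy} realises \rn{meet} for all $v$ and $y$.\qedhere
\end{itemize}
\end{proof}

\section{PSPACE-completeness}
\label{sec:main}

We now show that $\alpha_\Phi$ is equivalent to the state that names the truth value of $\Phi$, and that the two candidate states are different.

\begin{theorem}[Soundness]
\label{thm:sound}
$\alpha_\Phi\approx_\eta f_{[\Phi]}$ and $\alpha_\Phi\approx_{\mathrm d}f_{[\Phi]}$. Hence $\alpha_\Phi\approx f_{[\Phi]}$.
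\end{theorem}

\begin{proof}
Let $\rel$ be the symmetric closure of $\{(\alpha,\abs{\alpha}):\alpha\text{ is a configuration}\}$. In Prop.~\ref{prop:transfer}, case (1a) is the first alternative of Def.~\ref{def:bis}. The paths in (1b) and (2) satisfy both the $\eta$ and the delay condition. In (1c), the first path satisfies the $\eta$ condition and the second satisfies the delay condition. So $\rel$ is both an $\eta$-bisimulation and a delay bisimulation. By Lem.~\ref{lem:val}(2), $\abs{\alpha_\Phi}=f_{[\Phi]}$.
\end{proof}

For each stage $t$ that is not universal, we define a positive formula $\Psi_t$:
\[
\begin{array}{ll}
\Psi_m=\dia{\ok}\mathsf{tt},\\[2pt]
\Psi_t=\dia{a_t}\dia{b_{t+1}}\dia{c_{t+1,0}}\dia{c_{t+1,1}}\Psi_{t+1} & \text{for } 0\leq t<m,\\[2pt]
\Psi_t=\dia{a_t}\big(\dia{a_{t+1,0}}\Psi_{t+2}\wedge\dia{a_{t+1,1}}\Psi_{t+2}\big) & \text{for existential } t.
\end{array}
\]

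\begin{theorem}[Separation]
\label{thm:sep}
Let $t$ be a stage that is not universal. A state $f$ of $F_\Phi$ at stage $t$ satisfies $\Psi_t$ if and only if it is intact with value $1$. In particular, $f_1\not\sqsubseteq f_0$.
\end{theorem}

\begin{proof}
Two facts can be read off Tab.~\ref{tab:spec}.
\begin{itemize}
\item[(i)] A transition labelled in $E_t$ goes from stage $t$ to stage $t+1$. A transition whose label lies in no $E_t$ preserves the stage.
\item[(ii)] A stage-preserving transition that ends in an intact state starts in an intact state with the same value.
\end{itemize}
We proceed by downward induction on $t$. For $t=m$ the claim follows from \rn{acc} and (ii).

Let $0\leq t<m$ and put $s=t+1$. If $f$ is intact with value $1$ then
\[
f\tr{a_t}\I(s,(\trr,\{0,1\}),1)\tr{b_s}\tr{c_{s,0}}\tr{c_{s,1}}\I(s,(\tz,\{0,1\}),1).
\]
The last state satisfies $\Psi_s$ by induction, so $f\models\Psi_t$. Conversely, suppose that
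\[
f\wk p\tr{a_t}q\wk\tr{b_s}\wk\tr{c_{s,0}}\wk\tr{c_{s,1}}\wk r
\qquad\text{with } r\models\Psi_s .
\]
By (i) and induction, $r$ is intact with value $1$. By (ii), so is every state from $q$ to $r$. None of $\tau,b_s,c_{s,0},c_{s,1}$ belongs to $N_s$, so all steps from $q$ to $r$ are \rn{local}. In $K_s$ the set $V$ never grows. Since $c_{s,0}$ and then $c_{s,1}$ are performed, $V=\{0,1\}$ holds from $q$ up to the $c_{s,0}$-step. Every $\tau$-step of $K_s$ shrinks $V$, so the $b_s$-step starts in $q$ itself. Hence $q$ has type $(\mu,\{0,1\})$ with $\mu\neq\tq$. The only $a_t$-transitions into such a state are instances of \rn{read}. Therefore $p$ is intact with value $1$, and by (ii) so is $f$.

Let $t$ be existential. The state $\I(t,\bullet,1)$ has an $a_t$-transition to $\I(t+1,\bullet,(1,1))$. From there, both $a_{t+1,0}$ and $a_{t+1,1}$ lead to $\I(t+2,\bullet,1)$. So $\I(t,\bullet,1)\models\Psi_t$ by induction. Conversely, let $f\models\Psi_t$. By (i) and induction, there is a state $q$ such that
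\[
f\wk\tr{a_t}\wk q
\qquad\text{and}\qquad
q\wk\tr{a_{t+1,v}}\wk\I(t+2,\bullet,1)\quad\text{for both } v .
\]
Only \rn{meet} leads from a broken state to an intact one, and it ends at a stage $\geq1$. As $t+2\leq0$, all states on these paths are intact. There are no $\tau$-transitions between intact states at stages $\leq0$. So \rn{all} gives $q=\I(t+1,\bullet,(1,1))$, and \rn{ex} then gives $f=\I(t,\bullet,1)$.

Finally, the positive formula $\Psi_{-n}$ holds in $f_1$ and fails in $f_0$. Hence $f_1\not\sqsubseteq f_0$.
\end{proof}

\begin{theorem}[Hardness]
\label{thm:hard}
Let $\rho$ be any relation with ${\approx_\eta}\cap{\approx_{\mathrm d}}\subseteq\rho\subseteq{\sqsubseteq}$. Given a process $\alpha$ of a BPP and a state $f$ of a finite-state system, it is PSPACE-hard to decide $\alpha\mathrel\rho f$, and it is PSPACE-hard to decide $f\mathrel\rho\alpha$. This holds even when $\alpha$ has finitely many reachable states.
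\end{theorem}

\begin{proof}
If $\Phi$ is false then $\alpha_\Phi\mathrel\rho f_0$, and if $\Phi$ is true then $f_1\mathrel\rho\alpha_\Phi$, by Thm.~\ref{thm:sound}. The two relations cannot hold together, since $f_1\sqsubseteq\alpha_\Phi\sqsubseteq f_0$ contradicts Thm.~\ref{thm:sep}. So the first holds exactly when $\Phi$ is false, and the second exactly when $\Phi$ is true. As PSPACE is closed under complement, both problems are PSPACE-hard. A process reachable from $\alpha_\Phi$ has one controller and at most three threads per slot, so there are finitely many such processes.
\end{proof}

The alphabet of $\Delta_\Phi$ grows with $\Phi$. For the three bisimilarities this can be avoided, because $\Psi_{-n}$ uses the actions in a fixed order.

\begin{theorem}[Three actions]
\label{thm:three}
Deciding any of $\approx$, $\approx_\eta$ and $\approx_{\mathrm d}$ between BPP and finite-state systems is PSPACE-hard over an alphabet of three visible actions.
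\end{theorem}

\begin{proof}
List the visible actions of $\Delta_\Phi$ as $e_1,\dots,e_k$, by increasing first index and with $\ok$ last. Among the actions with first index $t$, use the order $b_t,c_{t,0},c_{t,1}$, followed by $E_t$, omitting those that do not exist. Along every branch of $\Psi_{-n}$ the actions then increase strictly.

We build a BPP $\Delta'$ over the visible actions $\mathsf{do},\mathsf{up},\mathsf{top}$. It has the variables of $\Delta_\Phi$ and new variables $W_0,\dots,W_k$. It keeps the silent rules of $\Delta_\Phi$, and replaces each rule $X\tr{e_l}\beta$ by $X\tr{\mathsf{do}}\beta\,W_l$. It also has the rules
\[
W_j\tr{\mathsf{up}}W_j,\qquad W_j\tr{\mathsf{up}}W_{j+1}\ \ (j<k),\qquad W_k\tr{\mathsf{top}}W_k .
\]
The specification $F'$ has the states $(f,j)$, with $f$ in $F_\Phi$ and $0\leq j\leq k$. Its transitions are
\[
\begin{array}{c}
(f,j)\tr{\tau}(f',j)\ \text{ if } f\tr{\tau}f',\qquad
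(f,j)\tr{\mathsf{do}}(f',\max(j,l))\ \text{ if } f\tr{e_l}f',\\[3pt]
(f,j)\tr{\mathsf{up}}(f,j),\qquad (f,j)\tr{\mathsf{up}}(f,j+1)\ \ (j<k),\qquad (f,k)\tr{\mathsf{top}}(f,k).
\end{array}
\]

Let $\alpha$ be a configuration, and let $\omega$ be a non-empty multiset of $W$-threads whose largest index is $j$. We map $\alpha\omega$ to $(\abs{\alpha},j)$. Prop.~\ref{prop:transfer} remains true for this map. On both sides, a silent step preserves $j$, and a step that comes from $e_l$ replaces $j$ by $\max(j,l)$. An $\mathsf{up}$-step of $\omega$ preserves $j$ or increases it by one; the former is always possible, and the latter is possible exactly when $j<k$. The $\mathsf{top}$-loop is available exactly when $j=k$. As in Thm.~\ref{thm:sound}, it follows that $\alpha_\Phi W_0$ is both $\eta$- and delay bisimilar to $(f_{[\Phi]},0)$.

It remains to show that $(f_1,0)\not\approx(f_0,0)$. We have $(f,j)\models\dia{\mathsf{up}}^i\dia{\mathsf{top}}\mathsf{tt}$ if and only if $i\geq k-j$. So weakly bisimilar states of $F'$ have equal second components.

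Call a positive formula over $e_1,\dots,e_k$ \emph{$j$-increasing} if, along every branch, the indices of its actions exceed $j$ and increase strictly. We claim that if $\Psi$ is $j$-increasing, $(p,j)\approx(q,j)$ and $p\models\Psi$, then $q\models\Psi$. The proof is by induction on $\Psi$, and only the case $\Psi=\dia{e_l}\Psi'$ needs an argument. Let $p\wk\tr{e_l}\wk p'$ with $p'\models\Psi'$. Then $(p,j)\wk\tr{\mathsf{do}}\wk(p',l)$. This is matched by $(q,j)\wk\tr{\mathsf{do}}\wk(q',l')$ with $(p',l)\approx(q',l')$, so $l'=l$. Since $l>j$, the matching path comes from a path $q\wk\tr{e_l}\wk q'$ of $F_\Phi$. The formula $\Psi'$ is $l$-increasing, so $q'\models\Psi'$ by induction. This proves the claim.

The formula $\Psi_{-n}$ is $0$-increasing, so Thm.~\ref{thm:sep} gives $(f_1,0)\not\approx(f_0,0)$. Hence, for each of the three equivalences, $\alpha_\Phi W_0$ is equivalent to $(f_1,0)$ if and only if $\Phi$ is true.
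\end{proof}

Prop.~\ref{prop:upper} and Thm.~\ref{thm:three} together give our main result.

\begin{corollary}[PSPACE-completeness]
\label{cor:main}
Weak, $\eta$- and delay bisimilarity between BPP and finite-state systems are PSPACE-complete, already with three visible actions.
\end{corollary}

\section{Conclusions, related and future work}
\label{sec:conc}

We have determined the complexity of weak bisimilarity between BPP and finite-state systems. The problem stays PSPACE-hard even under the promise that the process is equivalent to one of two given states of the specification.

The closest work is that of Ku\v{c}era and Mayr~\cite{KM02}. They decide weak bisimilarity with a finite system in polynomial time for normed BPP, and for all context-free processes, normed or not. Cor.~\ref{cor:main} shows that this asymmetry between parallel and sequential composition is inherent, unless $\mathrm{P}=\mathrm{PSPACE}$. It also shows that the upper bound obtained from characteristic formulae and EF model checking~\cite{May96,JKM01} is optimal.

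Lower bounds were known for comparing \emph{two} BPP. Mayr proved coNP-hardness of strong bisimilarity and $\Pi_2^p$-hardness of weak bisimilarity~\cite{May00}. Srba raised both bounds to PSPACE~\cite{Srb02,Srb03}, and Jan\v{c}ar matched the bound in the strong case~\cite{Jan03}. From those reductions we borrow two devices: a controller that spawns threads while it chooses an assignment, and self-loops that mask other threads. There the spawned threads are observable, and the number of reachable classes can be exponential. The hidden reads and the collapse of decayed data to a single front are what allow a polynomial specification here.

Our quantifier stages are Boolean gates in the style of the P-hardness proof for bisimilarity~\cite{BGS92}. For the simulation preorder itself, which bounds the interval in Thm.~\ref{thm:hard}, stronger lower bounds are known~\cite{Las09}.

Our argument does not apply to branching bisimilarity. In case (1c) of Prop.~\ref{prop:transfer} the specification changes its state silently, either before or after the visible step, and a branching bisimulation permits neither answer here. Fu gave a polynomial algorithm for branching bisimilarity between normed BPP and finite systems~\cite{Fu09}; we leave the unnormed case open. We also leave open whether two visible actions suffice in Thm.~\ref{thm:three}.

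\appendix
\section{Technical Proofs}

\subsection{Proofs of Sec.~\ref{sec:calculus}}

Fix one of $\approx$, $\approx_\eta$ and $\approx_{\mathrm d}$, and call it $\simeq$. We define \emph{experiments} $p\leadsto_e(\hat p,p')$ as follows. For $e=\tau$, we require $p\wk p'$ and $\hat p=p'$. For visible $e$, we require
\begin{itemize}
\item $p\wk\tr{e}\wk p'$ and $\hat p=p'$, in the weak case;
\item $p\wk\tr{e}p'$ and $\hat p=p'$, in the delay case;
\item $p\wk\hat p\tr{e}\wk p'$, in the $\eta$ case.
\end{itemize}
A symmetric relation $\rel$ is a bisimulation of the chosen kind if and only if it matches experiments: whenever $p\rel q$ and $p\leadsto_e(\hat p,p')$, there is $q\leadsto_e(\hat q,q')$ with $\hat p\rel\hat q$ and $p'\rel q'$. One direction follows by matching an experiment step by step. For the other, every single transition is an experiment. A non-empty silent answer fits Def.~\ref{def:bis} if we single out its first step in the $\eta$ case and its last step otherwise.

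Let $\simeq^0$ be the total relation. Let $p\simeq^{i+1}q$ hold if each experiment of either state is matched by the other, with componentwise $\simeq^i$-related results. The relations $\simeq^i$ form a decreasing chain of equivalences that contain $\simeq$.

\begin{lemma}[after \cite{JKM01}]
\label{lem:approx}
Let $f$ be a state of a system $F$ with $k$ states. Then $\alpha\simeq f$ if and only if $\alpha\simeq^k f$ and every process reachable from $\alpha$ is $\simeq^k$-related to some state of $F$.
\end{lemma}

\begin{proof}
If $\alpha\simeq f$, every process reachable from $\alpha$ is $\simeq$-related to a state of $F$, so the conditions are necessary.

On $F$, the chain $\simeq^i$ is constant as soon as two consecutive members agree, and it can be strictly refined at most $k-1$ times. So $\simeq^{k-1}$ and $\simeq^k$ agree on $F$. Now assume the conditions, and consider the pairs $(\beta,p)$ with $\beta$ reachable from $\alpha$, $p$ in $F$ and $\beta\simeq^k p$. Their experiments are matched with results $\beta'\simeq^{k-1}p'$. Choose $p''$ in $F$ with $\beta'\simeq^k p''$. Then $p''\simeq^{k-1}p'$, hence $p''\simeq^k p'$, and so $\beta'\simeq^k p'$. Thus these pairs and their converses form a bisimulation of the chosen kind.
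\end{proof}

Let the BPP have $N\geq1$ variables. For $L\geq1$, write $\alpha\equiv_L\beta$ if $\min(\alpha(X),L)=\min(\beta(X),L)$ for all variables $X$. This is a congruence for parallel composition.

\begin{lemma}[after \cite{May96}]
\label{lem:cut}
\begin{enumerate}
\item If $\alpha\equiv_{L+1}\beta$ and $\alpha\tr{e}\alpha'$, then $\beta\tr{e}\beta'$ with $\alpha'\equiv_L\beta'$.
\item If $\alpha\equiv_{NL+1}\beta$ and $\alpha\wk\alpha'$, then $\beta\wk\beta'$ with $\alpha'\equiv_L\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the same rule. For (2), threads evolve independently, so it suffices to treat $\alpha=X^i$ and $\beta=X^j$ with $i,j>NL$. Write $\alpha'=\gamma_1\cdots\gamma_i$ with $X\wk\gamma_l$ for each $l$. For each variable $Y$, mark $L$ of the factors that contain $Y$, or all of them if there are fewer. Let $r\leq NL$ be the number of marked factors, and let $\gamma$ be their product. Every variable of an unmarked factor occurs at least $L$ times in $\gamma$. Some factor $\gamma_l$ is unmarked, and then $X^j\wk\gamma\,\gamma_l^{\,j-r}\equiv_L\gamma\equiv_L\alpha'$.
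\end{proof}

\paragraph{Proof of Prop.~\ref{prop:upper}.}
Put $L_0=1$ and $L_{i+1}=N(NL_i+2)+1$. For $i\leq k$ these numbers have polynomially many bits. By Lem.~\ref{lem:cut} and induction on $i$, $\alpha\equiv_{L_i}\beta$ implies $\alpha\simeq^i\beta$.

We use the following published fact: from a context-free grammar one can compute, in polynomial time, an existential Presburger formula that defines its Parikh image~\cite{VSS05} (building on~\cite{Esp97}). The reachability relation of a BPP is such a Parikh image. To see this, take terminals $X^{\mathrm{in}}$ and $X^{\mathrm{out}}$ for each variable $X$, a start symbol $S$, and the productions $S\to\varepsilon$, $S\to X^{\mathrm{in}}XS$ and $X\to X^{\mathrm{out}}$, together with $X\to\beta$ for each rule $X\tr{e}\beta$. Keeping only the silent rules defines $\wk$. So reachability and the relations $\leadsto_e$ have existential Presburger definitions of polynomial size. Satisfiability of such formulae, with binary constants, is in NP.

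To decide $\beta\simeq^{i+1}p$, for $\beta$ written in binary and $p$ in $F$, we enumerate the actions $e$ and the pairs $\hat\gamma,\gamma'\in\{0,\dots,L_i\}^N$. We test in NP whether $\beta$ has an $e$-experiment whose results are $\equiv_{L_i}$-related to $\hat\gamma$ and $\gamma'$. We match the pairs that pass this test against the experiments of $p$, in both directions, by recursive calls for $\simeq^i$. The recursion has depth at most $k$, and each level uses polynomial space.

In the same way we enumerate the $\equiv_{L_k}$-classes that contain a process reachable from $\alpha$, and compare a representative of each with the states of $F$. By Lem.~\ref{lem:approx}, this decides $\alpha\simeq f$ in polynomial space.\hfill$\square$

\subsection{Proofs of Sec.~\ref{sec:encoding}}

\paragraph{Proof of Lem.~\ref{lem:val}.}
(1) We use downward induction on $t$. The case $t=m$ is the definition. For $0\leq t<m$, use $\delta_{t+1}(y,v)=y$. For universal $t$, apply the induction hypothesis to each component. For existential $t$, the hypothesis gives $\val_{t+1}((y,y),\theta^v)=(y,y)$, which equals $(1,1)$ if and only if $y=1$.

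(2) Fix an assignment to all variables, and let $\theta(s)$ be the value of $x_{\iota(s)}$. Run the automaton on $\theta(1),\dots,\theta(m)$ from $\mathsf{open}$. It enters a clause in state $\mathsf{open}$ if all earlier clauses are true, and in state $0$ otherwise. In the first case, it has a hit at the last literal of the clause exactly when the clause is true. Hence $\val_0(\mathsf{open},\theta)$ is the truth value of $\varphi$.

For existential $t$, Def.~\ref{def:val} says that $\val_t(g,\theta)=1$ if and only if there is $v$ such that $\val_{t+2}(g,(\theta^v)^w)=1$ for all $w$. Applying this for $t=-n,-n+2,\dots,-2$ gives the claim.\hfill$\square$

\subsection{Proofs of Sec.~\ref{sec:spec}}

\paragraph{Proof of Lem.~\ref{lem:types}.}
Let $\operatorname{tp}(\beta)=(\mu,V)$. If $Q_{t,v}$ occurs at least twice in $\beta$ then $\mu\neq\tq$, and the decay of one copy preserves the type. We call such a decay \emph{redundant}.

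(1) A \rn{Show} move of $Q_{t,v}$ is the $c_{t,v}$-loop of $K_t$. A \rn{Mask} move has a label in $A_{<t}$ and leaves $\beta$ unchanged. A \rn{Fire} move needs $R_t$ or $Z_t$, so $\mu\neq\tq$, and it leads to type $(\tz,V)$. A \rn{Decay} move of $Q_{t,v}$ that is not redundant removes $v$ from $V$ and creates $R_t$. It leads to type $(\tz,V\setminus\{v\})$ if $\mu=\tz$, and to type $(\trr,V\setminus\{v\})$ otherwise.

(2) A $c_{t,v}$-loop is realised by \rn{Show}. The $\tau$-transition that removes $v$ is realised by redundant decays of all copies of $Q_{t,v}$ but one, followed by the decay of the last copy. For the $b_t$-transition we have $\mu\neq\tq$. If $\beta$ contains $R_t$ or $Z_t$, we apply \rn{Fire}. Otherwise $\beta$ consists of at least two $Q$-threads and differs from $Q_{t,0}Q_{t,1}$, so some $Q_{t,v}$ is repeated. We then perform one redundant decay and apply \rn{Fire}.\hfill$\square$

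\end{document}
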